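# A short proof of the Aida–Naganuma theorems on weighted sums of fractional Lévy areas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aida and Naganuma proved moment bounds, Hölder bounds and a functional limit theorem for randomly weighted sums of second-order iterated integrals of fractional Brownian motion with Hurst index $1/3<H\le 1/2$. Their weights need be neither adapted nor Hölder continuous. We give a short proof of all three results. A dyadic expansion reduces the problem to weighted sums $S$ of products of two Gaussian variables. One integration by parts identity, applied first to a power of $S$ and then to an exponential, gives the moment bound and the limit law. The proof covers $1/4<H\le1/2$, and the number of derivatives it requires of the weights does not depend on the order of the moment.

## 1. Results

### Notation

Let $B=(B^1,\dots,B^d)$, $d\ge2$, be the canonical fractional Brownian motion on $[0,1]$ with Hurst index $1/4<H\le1/2$. In covariance computations we let time run over $[0,\infty)$. For $J=[s,t]$ write $|J|=t-s$ and $B^\alpha(J)=B^\alpha_t-B^\alpha_s$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$.

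Let $\mathcal P_l(I)$ be the partition of an interval $I$ into $2^l$ equal intervals. For $\alpha\ne\beta$ put
$$
B_l^{\alpha\beta}(I)=\sum_{\substack{J,J'\in\mathcal P_l(I)\\ J\text{ to the left of }J'}}B^\alpha(J)B^\beta(J'),
\qquad B^{\alpha\beta}(I)=\lim_{l\to\infty}B_l^{\alpha\beta}(I). \tag{1}
$$
These are the left-point Riemann sums of the iterated integral. We show below that they converge in every $L^p$. The area is
$$
A^{\alpha\beta}(I)=\tfrac12B^\alpha(I)B^\beta(I)-B^{\alpha\beta}(I),\qquad A^{\alpha\alpha}(I)=0 .
$$

Let $D$ be the Malliavin derivative and $\mathbb D^k=\bigcap_{q<\infty}\mathbb D^{k,q}$. For $U$ in the Gaussian space spanned by $B$, write $\partial_UF=\langle DF,DU\rangle$. Thus $\partial_UU'=E[UU']$ for $U'$ in the same space. We use only the following basic rules [Nu, Ch. 1]: $\mathbb D^k$ is an algebra, the map $\partial_U:\mathbb D^{k+1}\to\mathbb D^k$ obeys the product and chain rules, and $E[UF]=E[\partial_UF]$.

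For $F\in\mathbb D^k$ set
$$
[F]_{k,q}=\max_{0\le r\le k}\ \sup\
\frac{\|\partial_{B^{\alpha_1}(J_1)}\cdots\partial_{B^{\alpha_r}(J_r)}F\|_q}{|J_1|^{2H}\cdots|J_r|^{2H}} . \tag{2}
$$
The supremum is over all indices and all nondegenerate subintervals of $[0,1]$. The term $r=0$ is $\|F\|_q$. Finally, put
$$
\kappa=2\Big\lceil\frac{2}{4H-1}\Big\rceil,\qquad
I_j=\Big[\frac{j-1}n,\frac jn\Big],\qquad
\rho(h)=\tfrac12\big(|h+1|^{2H}+|h-1|^{2H}-2|h|^{2H}\big).
$$

### The theorems

**Theorem 1.** *Let $p\ge2$ be an even integer and $\alpha\neq\beta$. Let $Z(I)$ denote either $B^{\alpha\beta}(I)$ or $B^\alpha(I)B^\beta(I)$. Suppose that $F_1,\dots,F_n\in\mathbb D^\kappa$ satisfy $[F_j]_{\kappa,2p}\le K$. Then for every $\Lambda\subset\{1,\dots,n\}$,*
$$
\Big\|n^{2H-1/2}\sum_{j\in\Lambda}F_jZ(I_j)\Big\|_p\le C_{p,H}\,K\Big(\frac{|\Lambda|}{n}\Big)^{1/2}. \tag{3}
$$
*Let $\bar T$ be the piecewise linear process with $\bar T(i/n)=n^{2H-1/2}\sum_{j\le i}F_jZ(I_j)$ for $0\le i\le n$. For $0<\theta<1/2-1/p$, the $\theta$-Hölder seminorm of $\bar T$ has $L^p$ norm at most $C_{p,H,\theta}K$.*

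**Theorem 2.** *Let $(F^{\alpha\beta}_t)_{t\in[0,1]}$, $1\le\alpha,\beta\le d$, be jointly measurable, stochastically continuous processes with values in $\mathbb R^{d'}$. Suppose that their coordinates lie in $\mathbb D^{\kappa+2}$ and are bounded in $[\,\cdot\,]_{\kappa+2,8}$ uniformly in $t$. Put*
$$
Q_n(t)=n^{2H-1/2}\sum_{j=1}^{\lfloor nt\rfloor}\sum_{\alpha,\beta}F^{\alpha\beta}_{(j-1)/n}A^{\alpha\beta}(I_j),
\qquad
Q(t)=\sigma\sum_{\alpha,\beta}\int_0^tF_s^{\alpha\beta}\,dW_s^{\alpha\beta}.
$$
*Here $(W^{\alpha\beta})_{\alpha<\beta}$ is a standard Brownian motion independent of $B$, $W^{\beta\alpha}=-W^{\alpha\beta}$, and*
$$
\sigma^2=E\big[B^{12}([0,1])^2\big]+2\sum_{h\ge1}E\big[B^{12}([0,1])B^{12}([h,h+1])\big]-\frac14-\frac12\sum_{h\ge1}\rho(h)^2 . \tag{4}
$$
*Then the series converge absolutely, and $(B,Q_n)$ converges in law to $(B,Q)$ in the Skorokhod space.*

### Previous results

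The main results of Aida and Naganuma [AN] concern $1/3<H\le1/2$, $n=2^m$, and weights in a class $\mathcal J$. A family $(F_t)$ of Malliavin smooth variables belongs to $\mathcal J$ if, for every $r\ge0$,
$$
|\partial_{B^{\alpha_1}(J_1)}\cdots\partial_{B^{\alpha_r}(J_r)}F_t|\le \xi_r\,|J_1|^{2H}\cdots|J_r|^{2H}.
$$
Here $\xi_r$ has all moments and does not depend on $t$ or on the intervals [AN, Definition 2.1].

Taking $L^q$ norms gives $\sup_t[F_t]_{k,q}<\infty$ for all $k$ and $q$. Hence Theorem 1, with $F_j$ the weight at time $(j-1)/n$ and $p$ large, contains their moment estimate [AN, Theorem 2.2] and their Hölder estimate [AN, Corollary 2.3]. Theorem 2 contains their limit theorem [AN, Theorem 2.4], with the same constant.

Theirs is the only proof I know of for this class of weights. For the moment bound it uses:

- the chaos expansion of a product of $p$ approximate iterated integrals (Lemma 6.3);
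- a combinatorial estimate for sums of products of correlations (Lemma 6.4);
- estimates of multidimensional Young integrals, built on theorems of Towghi and of Friz and Victoir (Lemma 6.6 and the appendix).

For the limit theorem it also needs an unweighted limit theorem, obtained from contraction estimates and the fourth moment theorem (Section 7).

Earlier, Liu and Tindel [LT1, LT2] proved analogous results by discrete sewing, for weights that are paths controlled by $B$. That hypothesis requires Hölder regularity in time, so it does not cover $\mathcal J$. Unweighted sums of areas were studied by Neuenkirch, Tindel and Unterberger [NTU].

### What is new

The proof below uses none of these tools. Apart from the rules for $\partial_U$, it needs only Kolmogorov's continuity criterion and textbook facts on weak convergence. It rests on two observations.

1. The moment bound asks for no time regularity of the weights, so it can be applied to each dyadic level of (1) separately. Iterated integrals are then no harder than products of increments.
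2. A derivative of a weighted sum is, up to a small error, another weighted sum with smaller weights. A single integration by parts identity therefore improves any given moment bound. Finitely many improvements turn the trivial bound into the right one.

The statements also become stronger. They cover $1/4<H\le1/3$, and they use $\kappa$ derivatives for all moments, whereas the proof in [AN] uses $2p$ derivatives for the $p$-th moment. For $H\ge1/3$ we have $\kappa\le12$. I have not optimized $\kappa$.

The paper [AN] also shows that functionals of solutions of rough differential equations belong to $\mathcal J$ when $H>1/3$, and it estimates certain third-order sums. These are separate results, not needed for the theorems above, and I neither reprove nor extend them.

Several ingredients are borrowed. The dyadic expansion of the area goes back to Lévy, and was used for fractional Brownian motion by Coutin and Qian [CQ]. Integration by parts for weighted variations comes from [NNT, NR, NN]. Bounding $E[S^p]$ by testing a Stein-type identity against $S^{p-1}$ is a familiar device; see for example [Ch]. The interpolation in Lemma 4 is a characteristic function version of that of Nourdin, Nualart and Peccati [NNP].

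## 2. Weighted sums of Gaussian products

Let $X_1,Y_1,\dots,X_N,Y_N$ be standard normal variables in the Gaussian space of $B$. Repetitions are allowed. Let $\mathcal U$ be the set of these variables. Assume that, for some constant $c$,
$$
E[X_aY_a]=0\quad(1\le a\le N),\qquad
\sum_{b=1}^N\big(|E[UX_b]|+|E[UY_b]|\big)\le c\quad(U\in\mathcal U). \tag{5}
$$
Put $\varepsilon=N^{-H}$ and $\delta=N^{1/4}\varepsilon$. Since $1/4<H\le 1/2$, we have $N^{-1/2}\le\varepsilon$ and $\delta\le1$.

For a family $f=(f_1,\dots,f_N)$ in $\mathbb D^k$ define
$$
S(f)=N^{-1/2}\sum_af_aX_aY_a,\qquad
|f|_{k,q}=\max\ \varepsilon^{-r}\|\partial_{U_1}\cdots\partial_{U_r}f_a\|_q .
$$
The maximum is over $a$, $0\le r\le k$ and $U_1,\dots,U_r\in\mathcal U$. Note that $|\partial_Uf|_{k,q}\le\varepsilon|f|_{k+1,q}$ for $U\in\mathcal U$.

**The identity.** Write $\Delta_a=\partial_{X_a}\partial_{Y_a}$. Since $E[X_aY_a]=0$, two integrations by parts give $E[X_aY_a\Phi]=E[\Delta_a\Phi]$ for $\Phi\in\mathbb D^2$. Hence, for $f$ in $\mathbb D^2$,
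$$
E[S(f)\Phi]=N^{-1/2}\sum_aE[\Delta_a(f_a\Phi)]. \tag{6}
$$
The same formula shows that the constants
$$
\gamma_{ab}=\Delta_a(X_bY_b)=E[X_aX_b]E[Y_aY_b]+E[X_aY_b]E[Y_aX_b]
$$
form the covariance matrix of the products $X_aY_a$. By (5), $\sum_b|\gamma_{ab}|\le c$.

**Derivatives of the sum.** For $U\in\mathcal U$ put
$$
R_U(f)=N^{-1/2}\sum_bf_b\big(E[UX_b]Y_b+E[UY_b]X_b\big),\qquad g_a=\sum_b\gamma_{ab}f_b .
$$
The product rule gives
$$
\begin{aligned}
\partial_US(f)&=S(\partial_Uf)+R_U(f),\\
\Delta_aS(f)&=S(\Delta_af)+R_{X_a}(\partial_{Y_a}f)+R_{Y_a}(\partial_{X_a}f)+N^{-1/2}g_a .
\end{aligned} \tag{7}
$$

Fix an even integer $p\ge2$. Until the end of Lemma 3, constants $C$ depend only on $p$, $c$ and $H$. Define
$$
M_k=1+\sup\{\|S(f)\|_p:\ |f|_{k,2p}\le1\}.
$$
The triangle and Hölder inequalities give $M_k\le M_0\le C\sqrt N$. Together with (5) they also give
$$
\|R_U(f)\|_p\le CN^{-1/2}|f|_{0,2p}\le C\varepsilon|f|_{0,2p}.
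$$
So if $|f|_{k+2,2p}\le1$, then $\|g_a\|_p\le c$, and (7) yields
$$
\|\partial_US(f)\|_p\le C\varepsilon M_k,\qquad
\|\Delta_aS(f)-N^{-1/2}g_a\|_p\le C\varepsilon^2M_k . \tag{8}
$$

**Lemma 3.** *We have $M_\kappa\le C$. That is, $\|S(f)\|_p\le C|f|_{\kappa,2p}$ with $C$ independent of $N$.*

*Proof.* Let $|f|_{k+2,2p}\le1$, and put $S=S(f)$ and $x=\|S\|_p$. Take $\Phi=S^{p-1}$ in (6). We have
$$
\begin{aligned}
\Delta_a(f_aS^{p-1})={}&S^{p-1}\Delta_af_a
+(p-1)S^{p-2}\big(\partial_{X_a}f_a\,\partial_{Y_a}S+\partial_{Y_a}f_a\,\partial_{X_a}S+f_a\Delta_aS\big)\\
&+(p-1)(p-2)S^{p-3}f_a\,\partial_{X_a}S\,\partial_{Y_a}S .
\end{aligned}
$$
For $p=2$ the last term is absent, here and below. Each term is a product of $p$ random factors, and we bound each factor in $L^p$. With $y=1+\delta M_k$, Hölder's inequality and (8) give
$$
\begin{aligned}
x^p&\le CN^{1/2}\Big(\varepsilon^2x^{p-1}+(\varepsilon^2M_k+N^{-1/2})\,x^{p-2}+\varepsilon^2M_k^2\,x^{p-3}\Big)\\
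&\le C\big(y\,x^{p-1}+y^2x^{p-2}+y^3x^{p-3}\big).
\end{aligned}
$$
The second line uses $N^{1/2}\varepsilon^2=\delta^2\le1\le y$. If $x\ge y$, the right side is at most $3Cyx^{p-1}$. So in all cases $x\le Cy$, with a new constant. Taking the supremum over $f$,
$$
M_{k+2}\le C(1+\delta M_k).
$$
Start from $M_0\le C\sqrt N$ and apply this $\kappa/2$ times. We obtain
$$
M_\kappa\le C\big(1+\delta^{\kappa/2}\sqrt N\big)=C\big(1+N^{\frac12-\frac\kappa2(H-\frac14)}\big).
$$
The exponent of $N$ is nonpositive by the choice of $\kappa$. ∎

Next define
$$
V(f)=N^{-1}\sum_{a,b}\gamma_{ab}f_af_b=N^{-1}\sum_af_ag_a\ \ge0 .
$$
This is the variance of $S(f)$ computed as if the weights were constants.

**Lemma 4.** *Suppose that $|f|_{\kappa+2,8}\le K$. Let $G$ belong to the Gaussian space of $B$, with $|E[GU]|\le K\varepsilon$ for all $U\in\mathcal U$. Then*
$$
\big|E\,e^{iG+iS(f)}-E\,e^{iG-V(f)/2}\big|\le C_{c,H,K}\,N^{1/2-2H}.
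$$

*Proof.* Write $S=S(f)$ and $V=V(f)$. For $0\le u\le1$ put
$$
\Theta=iG+iuS-\tfrac12(1-u^2)V .
$$
Since $V\ge0$, we have $|e^\Theta|\le1$, and $e^\Theta\in\mathbb D^2$ by the chain rule.

Hölder's inequality gives $\|\partial_UV\|_4\le C\varepsilon$ and $\|\Delta_aV\|_4\le C\varepsilon^2$. Also $|\partial_UG|\le K\varepsilon$ and $\Delta_aG=0$. Combine these bounds with Lemma 3 and (8), for $p=4$ and $k=\kappa$. Uniformly in $u$, we get
$$
\|\partial_U\Theta\|_4\le C\varepsilon,\qquad
\|\Delta_a\Theta-iuN^{-1/2}g_a\|_4\le C\varepsilon^2 .
$$
Now take $\Phi=e^\Theta$ in (6). We have
$$
\Delta_a(f_ae^\Theta)=e^\Theta\big(\Delta_af_a+\partial_{X_a}f_a\,\partial_{Y_a}\Theta+\partial_{Y_a}f_a\,\partial_{X_a}\Theta+f_a\,\partial_{X_a}\Theta\,\partial_{Y_a}\Theta+f_a\Delta_a\Theta\big).
$$
This equals $iuN^{-1/2}f_ag_ae^\Theta$ up to an error of $L^1$ norm at most $C\varepsilon^2$. Therefore
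$$
E[Se^\Theta]=iu\,E[Ve^\Theta]+O(N^{1/2}\varepsilon^2),
$$
and so
$$
\frac{d}{du}E\,e^\Theta=E[(iS+uV)e^\Theta]=O(N^{1/2-2H}).
$$
Integrate over $u\in[0,1]$. ∎

## 3. Proof of Theorem 1

**Increments on a grid.** Since $t\mapsto t^{2H}$ is concave, $\rho(h)\le0$ for every integer $h\ne0$. By telescoping,
$$
\sum_{h=1}^m\rho(h)=\tfrac12\big((m+1)^{2H}-m^{2H}-1\big)\ge-\tfrac12,
\qquad\text{hence}\qquad \sum_{h\in\mathbb Z}|\rho(h)|\le2 .
$$
Suppose that every $X_a$ and $Y_a$ has the form $\ell^{-H}B^\alpha(J)$, where $J$ is a cell of one uniform grid of $[0,1]$ with mesh $\ell$. Suppose also that $X_a$ and $Y_a$ come from different components of $B$, and that no increment is listed more than $\mu$ times. Two increments of the same component that are $h$ cells apart have correlation $\rho(h)$. So (5) holds with $c=2\mu$.

By (2), each derivative along such a normalized increment contributes a factor $\ell^{-H}\ell^{2H}=(N\ell)^H\varepsilon$. Hence
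$$
|f|_{k,q}\le\max(1,N\ell)^{kH}\,\max_a\,[f_a]_{k,q}. \tag{9}
$$

**Products.** We may assume that $\Lambda$ is nonempty. For $Z(I)=B^\alpha(I)B^\beta(I)$, apply Lemma 3 and (9) with $N=|\Lambda|$, $\ell=1/n$ and $\mu=1$. This gives (3).

**Iterated integrals.** Let $J^-$ and $J^+$ be the left and right halves of $J$. Directly from (1),
$$
B_0^{\alpha\beta}(I)=0,\qquad
B_{l+1}^{\alpha\beta}(I)-B_l^{\alpha\beta}(I)=\sum_{J\in\mathcal P_l(I)}B^\alpha(J^-)B^\beta(J^+).
$$
Thus
$$
\sum_{j\in\Lambda}F_j\,\big(B^{\alpha\beta}_{l+1}-B^{\alpha\beta}_l\big)(I_j)=\ell^{2H}N^{1/2}S(f),
$$
where $\ell=2^{-l-1}/n$, $N=2^l|\Lambda|$, $\mu=1$, and $f$ lists each weight $F_j$ exactly $2^l$ times. Since $N\ell\le1$, Lemma 3 and (9) bound the $L^p$ norm of this sum by
$$
CK\,n^{-2H}|\Lambda|^{1/2}\,2^{-l(2H-1/2)}.
$$
This is summable in $l$ because $H>1/4$. The case $n=1$, $F_1=1$ shows that (1) converges in every $L^p$ for $I=[0,1]$. By scaling and stationarity of increments, it does so for every $I$. Summing over $l\ge L$ now gives
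$$
\Big\|n^{2H-1/2}\sum_{j\in\Lambda}F_j\,\big(B^{\alpha\beta}-B_L^{\alpha\beta}\big)(I_j)\Big\|_p
\le CK\Big(\frac{|\Lambda|}n\Big)^{1/2}2^{-L(2H-1/2)}. \tag{10}
$$
The case $L=0$ is (3).

**The Hölder bound.** By (3), $\|\bar T(t)-\bar T(s)\|_p\le CK|t-s|^{1/2}$ when $s$ and $t$ are grid points. If $s$ and $t$ lie in one cell, linearity gives the bound $CKn^{1/2}|t-s|\le CK|t-s|^{1/2}$. Splitting $[s,t]$ into at most three pieces extends the inequality to all $s,t$.

Kolmogorov's criterion [RY, Theorem I.2.1] states that the $\theta$-Hölder seminorm of a continuous process satisfying this inequality has $L^p$ norm at most $C'K$, for $0<\theta<1/2-1/p$. This completes the proof. ∎

## 4. Proof of Theorem 2

**Step 1: truncated areas and the constant.** By (1),
$$
B^\alpha(I)B^\beta(I)-B_L^{\alpha\beta}(I)-B_L^{\beta\alpha}(I)=\sum_{J\in\mathcal P_L(I)}B^\alpha(J)B^\beta(J).
$$
The right side tends to $0$ in $L^2$ as $L\to\infty$, by (3) with unit weights and scaling. So $A^{\alpha\beta}=\frac12(B^{\beta\alpha}-B^{\alpha\beta})=-A^{\beta\alpha}$, and $A^{\alpha\beta}(I)$ is the $L^2$ limit of
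$$
A_L^{\alpha\beta}(I)=\tfrac12\big(B_L^{\beta\alpha}-B_L^{\alpha\beta}\big)(I)
=\tfrac12\sum_{\substack{J,J'\in\mathcal P_L(I)\\J\ne J'}}\pm B^\alpha(J)B^\beta(J'). \tag{11}
$$

For integers $h\ge0$ put $\Gamma_L(\pm h)=E[A_L^{12}([0,1])A_L^{12}([h,h+1])]$. Define $\Gamma$ in the same way from $A^{12}$. Increments over distinct cells have nonpositive covariance. So for $h\ge1$,
$$
|\Gamma_L(h)|\le\frac14\Big(\sum_{J\in\mathcal P_L([0,1])}\ \sum_{J'\in\mathcal P_L([h,h+1])}\big|E[B^1(J)B^1(J')]\big|\Big)^2=\frac14\rho(h)^2 .
$$
Put $\sigma_L^2=\sum_{h\in\mathbb Z}\Gamma_L(h)$. This is nonnegative, being the sum of a summable covariance sequence. By dominated convergence, $\Gamma$ is summable and $\sigma_L^2\to\sum_h\Gamma(h)$.

Exchanging $B^1$ and $B^2$ fixes $B^1(I)B^2(I)$ and changes the sign of $A^{12}(I')$. These variables are therefore uncorrelated for all $I,I'$. Since $B^{12}=\frac12B^1B^2-A^{12}$, it follows that
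$$
E\big[B^{12}([0,1])B^{12}([h,h+1])\big]=\tfrac14\rho(h)^2+\Gamma(h)\qquad(h\ge0).
$$
Hence the series in (4) converge absolutely, $\sigma^2=\sum_h\Gamma(h)$, and $\sigma_L^2\to\sigma^2$.

**Step 2: tightness.** Let $\bar Q_n$ be the linear interpolation of $Q_n$ between the points $j/n$. By Theorem 1 with $p=4$, its $\frac18$-Hölder seminorm is bounded in $L^4$ uniformly in $n$. So $(B,\bar Q_n)$ is tight in the space of continuous paths, and $\sup_t|Q_n(t)-\bar Q_n(t)|\to0$ in $L^4$.

It remains to prove convergence of the finite-dimensional distributions. Fix a finite set $\mathcal T\subset[0,1]$, vectors $\lambda_t\in\mathbb R^{d'}$ for $t\in\mathcal T$, and a finite linear combination $G$ of variables $B_s^\alpha$. For $\alpha<\beta$ put
$$
\begin{aligned}
w^{\alpha\beta}(s)&=\sum_{t\in\mathcal T}\mathbf 1_{\{s\le t\}}\,\lambda_t\cdot\big(F_s^{\alpha\beta}-F_s^{\beta\alpha}\big),\\
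w^{\alpha\beta}_{n,j}&=\sum_{t\in\mathcal T}\mathbf 1_{\{j\le nt\}}\,\lambda_t\cdot\big(F_{(j-1)/n}^{\alpha\beta}-F_{(j-1)/n}^{\beta\alpha}\big),
\end{aligned}
$$
with $w^{\alpha\beta}_{n,j}=0$ for $j\notin\{1,\dots,n\}$. By antisymmetry of the area,
$$
T_n:=\sum_{t\in\mathcal T}\lambda_t\cdot Q_n(t)=n^{2H-1/2}\sum_{\alpha<\beta}\sum_{j=1}^nw_{n,j}^{\alpha\beta}A^{\alpha\beta}(I_j).
$$
Given $B$, the variable $\sum_t\lambda_t\cdot Q(t)$ is centered Gaussian with variance $\sigma^2\Sigma$, where
$$
\Sigma=\sum_{\alpha<\beta}\int_0^1w^{\alpha\beta}(s)^2\,ds .
$$
So we must show that
$$
E\,e^{iG+iT_n}\longrightarrow E\,e^{iG-\sigma^2\Sigma/2}. \tag{12}
$$

**Step 3: the limit for truncated areas.** Fix $L\ge1$, and let $T_n^L$ be $T_n$ with $A_L$ in place of $A$. Expanding by (11) writes $T_n^L$ as a sum $S(f)$ on the grid of mesh $\ell=2^{-L}/n$. It has $N=\nu n$ terms, where $\nu=\binom d2\,2^L(2^L-1)$. No increment is listed more than $\nu$ times, and the weights are
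$$
f_a=\pm\tfrac12\,2^{-2HL}\nu^{1/2}\,w_{n,j}^{\alpha\beta}.
$$

Since $N\ell$ does not depend on $n$, (9) bounds $|f|_{\kappa+2,8}$ uniformly in $n$. Moreover, because $2H\le1$,
$$
\big|E[B_s^\alpha B^\alpha([u,v])]\big|=\tfrac12\big|v^{2H}-u^{2H}+|s-u|^{2H}-|s-v|^{2H}\big|\le(v-u)^{2H}.
$$
So $|E[GU]|\le C\ell^H\le C'\varepsilon$ for $U\in\mathcal U$, with constants independent of $n$. Lemma 4 now gives
$$
E\,e^{iG+iT_n^L}-E\,e^{iG-V_n/2}\longrightarrow0,\qquad\text{where }V_n=V(f). \tag{13}
$$

Recall that $V_n$ is the variance of $T_n^L$ computed as if the weights were constants. Truncated areas belonging to different pairs $\alpha<\beta$ are uncorrelated, as one sees by changing the sign of a component that occurs in only one of the pairs. By scaling and stationarity of increments,
$$
V_n=\frac1n\sum_{\alpha<\beta}\sum_{j,j'}\Gamma_L(j'-j)\,w_{n,j}^{\alpha\beta}w_{n,j'}^{\alpha\beta}
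=\sum_{\alpha<\beta}\sum_{h\in\mathbb Z}\Gamma_L(h)\int_0^1w^{\alpha\beta}_{n,\lceil ns\rceil}\,w^{\alpha\beta}_{n,\lceil ns\rceil+h}\,ds .
$$
The processes $F^{\alpha\beta}$ are stochastically continuous and bounded in $L^8$, so they are continuous in $L^2$. Thus $w^{\alpha\beta}_{n,\lceil ns\rceil+h}\to w^{\alpha\beta}(s)$ in $L^2$ for every fixed $h$ and every $s\in(0,1)\setminus\mathcal T$. These variables are uniformly bounded in $L^2$, and $\Gamma_L$ is summable. Dominated convergence in $(s,h)$ gives $V_n\to\sigma_L^2\Sigma$ in $L^1$. With (13), this yields
$$
E\,e^{iG+iT_n^L}\longrightarrow E\,e^{iG-\sigma_L^2\Sigma/2}\qquad(n\to\infty).
$$

**Step 4: removing the truncation.** By (10), $\|T_n-T_n^L\|_2\le C2^{-L(2H-1/2)}$, with $C$ independent of $n$ and $L$. Therefore
$$
\limsup_{n\to\infty}\big|E\,e^{iG+iT_n}-E\,e^{iG-\sigma^2\Sigma/2}\big|
\le C2^{-L(2H-1/2)}+\tfrac12|\sigma_L^2-\sigma^2|\,E[\Sigma].
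$$
By Step 1, the right side tends to $0$ as $L\to\infty$. This proves (12), and with it Theorem 2. ∎

## References

[AN] S. Aida and N. Naganuma, *Hölder estimates and weak convergences of certain weighted sum processes*, arXiv:2408.05255.

[Ch] S. Chatterjee, *Stein's method for concentration inequalities*, Probab. Theory Related Fields 138 (2007), 305–321.

[CQ] L. Coutin and Z. Qian, *Stochastic analysis, rough path analysis and fractional Brownian motions*, Probab. Theory Related Fields 122 (2002), 108–140.

[LT1] Y. Liu and S. Tindel, *First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case*, Ann. Appl. Probab. 29 (2019), 758–826.

[LT2] Y. Liu and S. Tindel, *Discrete rough paths and limit theorems*, Ann. Inst. Henri Poincaré Probab. Stat. 56 (2020), 1730–1774.

[NTU] A. Neuenkirch, S. Tindel and J. Unterberger, *Discretizing the fractional Lévy area*, Stochastic Process. Appl. 120 (2010), 223–254.

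[NN] I. Nourdin and D. Nualart, *Central limit theorems for multiple Skorokhod integrals*, J. Theoret. Probab. 23 (2010), 39–64.

[NNP] I. Nourdin, D. Nualart and G. Peccati, *Quantitative stable limit theorems on the Wiener space*, Ann. Probab. 44 (2016), 1–41.

[NNT] I. Nourdin, D. Nualart and C. A. Tudor, *Central and non-central limit theorems for weighted power variations of fractional Brownian motion*, Ann. Inst. Henri Poincaré Probab. Stat. 46 (2010), 1055–1079.

[NR] I. Nourdin and A. Réveillac, *Asymptotic behavior of weighted quadratic variations of fractional Brownian motion: the critical case $H=1/4$*, Ann. Probab. 37 (2009), 2200–2230.

[Nu] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
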